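\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,lmodern}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\,\mathrm d}

\begin{document}

\title[A short proof of the step-2 asymptotics]{A short proof of the asymptotics of\\ sub-Riemannian Lie groups of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Nalon, Nicolussi Golo, and Ryoo showed that, on a simply connected 2-step nilpotent Lie group, the squares of a left-invariant sub-Riemannian metric and of its canonical asymptotic metric have bounded difference. We give a short proof that uses neither Fourier series nor geodesics. To move the endpoint of a curve vertically, we add to the curve several multiples of a single loop, traversed one after the other. The argument also determines the best constant up to a factor that depends only on the dimension.
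\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Seen from far away, a simply connected nilpotent Lie group with a left-invariant Riemannian or sub-Riemannian metric $d$ looks like a Carnot group; this goes back to Pansu \cite{Pansu}. In step $2$, the limit is obtained on the same group by keeping only those horizontal directions that are orthogonal to the horizontal part of the derived algebra. The resulting distance $d_\infty$ is called the \emph{canonical asymptotic metric}; see Definition~\ref{def:canonical}.

The purpose of this note is to give a simple proof of the following theorem of Le Donne, Nalon, Nicolussi Golo, and Ryoo.

\begin{theorem}[{\cite[Theorem~1.1]{LNNR}}]\label{thm:main}
For every left-invariant sub-Riemannian metric $d$ on a simply connected, $2$-step nilpotent Lie group $G$, there is a constant $C$ for which
\begin{equation}\label{eq:main}
0\le d_\infty(p,q)^2-d(p,q)^2\le C,\qquad\text{for all }p,q\in G.
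\end{equation}
Consequently,
\begin{equation}\label{eq:decay}
0\le d_\infty(p,q)-d(p,q)\le \frac{C}{2\,d(p,q)},\qquad\text{whenever }p\ne q.
\end{equation}
\end{theorem}

The proof comes with a constant. Let $\g$ be the Lie algebra of $G$, let $\Delta\subseteq\g$ be the horizontal space at the identity $e$, with its Euclidean norm $|\cdot|$, and put
\begin{equation}\label{eq:kappa}
m\coloneqq\dim[\g,\g],\qquad
\kappa\coloneqq\sup\bigl\{d_\infty(e,\exp\zeta)^2 : \zeta\in\Delta\cap[\g,\g],\ |\zeta|\le1\bigr\}.
\end{equation}
Then \eqref{eq:main} holds with $C=(m+1)^2\kappa^2/4$, and it fails for every $C<\kappa^2/4$.

For the Heisenberg group, the decay of $d_\infty-d$ was first obtained in \cite{LNS}, from the explicit geodesics. For Finsler metrics of step $2$, the distance to the asymptotic cone may be infinite \cite{BL}, although it is finite for non-singular groups \cite{Tashiro}. Rates of convergence in arbitrary step are given in \cite{BL,LNT}. For the applications of Theorem~\ref{thm:main} to volume growth and to horoboundaries, see \cite{LNNR}.

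The original proof has two parts. The first is the estimate
\begin{equation}\label{eq:vertical}
d_\infty(e,q\exp\zeta)^2\le d_\infty(e,q)^2+C'\|\zeta\|,\qquad q\in G,\ \zeta\in[\g,\g],
\end{equation}
where $\|\cdot\|$ is any norm, together with its analogue for $d$; see \cite[Corollary~3.2]{LNNR}. There, $\zeta$ is split into brackets of orthonormal pairs, and each bracket receives its own block of frequencies. A Fourier polynomial in the complexified Lie algebra is then found by solving a system of equations for each block. The second part, \cite[Corollary~3.3]{LNNR}, uses the explicit form of geodesics and bounds their vertical drift.

The estimate \eqref{eq:vertical} can also be deduced, by dilating, from the theorem of Agrachev and Lee that the squared distance of a $2$-generating distribution is locally Lipschitz \cite[Sections~5--6]{AL}. That theorem rests on the Goh condition and on a Morse index analysis of the endpoint map. In the opposite direction, \cite[Proposition~2.2]{BHY} derives the Lipschitz property in step-$2$ Carnot groups from \eqref{eq:vertical}.

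We replace \eqref{eq:vertical} with the inequality
\begin{equation}\label{eq:intro-key}
d_\infty(e,q\exp\zeta)^2\le d_\infty(e,q)^2+(m+1)\,d_\infty(e,\exp\zeta)^2,
\end{equation}
for which no special curve has to be constructed. Any $d_\infty$-horizontal curve from $e$ to $\exp\zeta$ projects to a loop $y$ in the first layer. If $\sum c_j^2=1$, then running through $c_1y,\dots,c_{m+1}y$ in succession again leads to $\exp\zeta$. When this new loop is added to a given path, the error in the endpoint is linear in $c\in\R^{m+1}$ and lies in a space of dimension $m$. Hence it vanishes for some unit vector $c$. As for the second part of the original proof, we replace it by completing a square: a vertical drift $\zeta$ costs energy $|\zeta|^2$, while by \eqref{eq:intro-key} it saves at most $(m+1)\kappa|\zeta|$.

Two ideas are taken from \cite{LNNR}: to pass through a vertical estimate for the squared distance, and to cancel the mixed term by counting dimensions. Rescaling a variation into a short time interval is also a classical device, used in the proof of the Goh condition; see \cite[Chapter~12]{ABB}. What we add is the use of consecutive copies of one arbitrary loop, the resulting inequality \eqref{eq:intro-key}, and the deduction of the theorem without geodesics. None of the results quoted above is used in the proof.

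Section~\ref{sec:prelim} fixes the notation and writes both metrics in coordinates. Section~\ref{sec:main} proves \eqref{eq:intro-key} and Theorem~\ref{thm:main}. Section~\ref{sec:consequences}, which is not needed for the theorem, discusses the constant and recovers the result of \cite{LNNR} on pairs of asymptotic metrics.

\section{Preliminaries}\label{sec:prelim}

\subsection{The group and its two metrics}
Let $G$ be a simply connected, $2$-step nilpotent Lie group with Lie algebra $\g$. In exponential coordinates, $G$ is the vector space $\g$ with identity $e=0$ and product
\[
p*q=p+q+\tfrac12[p,q].
\]
The subspace $W\coloneqq[\g,\g]$ is central, so $q*\zeta=q+\zeta$ for $\zeta\in W$.

The \emph{control} of a Lipschitz curve $\gamma\colon[0,1]\to G$ is its velocity, left-translated to $e$:
\begin{equation}\label{eq:control}
u=\dot\gamma-\tfrac12[\gamma,\dot\gamma].
\end{equation}
A left-invariant sub-Riemannian metric $d$ is given by a subspace $\Delta$ that generates the Lie algebra $\g$, together with an inner product $\langle\cdot,\cdot\rangle$ on $\Delta$. The Riemannian case is $\Delta=\g$. A curve is \emph{$\Delta$-horizontal} if $u\in\Delta$ almost everywhere, and $d(p,q)$ is the infimum of the lengths $\int_0^1|u|\de t$ of such curves from $p$ to $q$. By the Cauchy--Schwarz inequality and constant-speed reparametrization, $d(p,q)^2$ is the infimum of their \emph{energies} $\int_0^1|u|^2\de t$.

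\begin{definition}[{\cite[Definition~2.1]{LNNR}}]\label{def:canonical}
Let $U\coloneqq\Delta\cap W$, and let $V$ be the orthogonal complement of $U$ in $\Delta$. The \emph{canonical asymptotic metric} $d_\infty$ is defined in the same way as $d$, using only $V$-horizontal curves.
\end{definition}

The subalgebra $\Delta+W=V+W$ contains $\Delta$, so it equals $\g$. Moreover, $V\cap W=V\cap U=\{0\}$. Since $W$ is central, we get
\[
\g=V\oplus W\qquad\text{and}\qquad W=[V,V].
\]

\subsection{Area and energy of paths}
By a \emph{path} we mean a Lipschitz map $x\colon[0,1]\to V$ with $x(0)=0$. It is a \emph{loop} if also $x(1)=0$. Its \emph{area} and its \emph{energy} are
\[
A(x)\coloneqq\frac12\int_0^1[x,\dot x]\de t\in W,\qquad E(x)\coloneqq\int_0^1|\dot x|^2\de t.
\]
Write a Lipschitz curve starting at $e$ as $\gamma=x+z$, according to $\g=V\oplus W$. By \eqref{eq:control}, its control is $u=\dot x+\eta$, where $\eta\coloneqq\dot z-\frac12[x,\dot x]$ takes values in $W$. Therefore
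\begin{equation}\label{eq:endpoint}
\gamma(1)=x(1)+A(x)+\int_0^1\eta\de t.
\end{equation}
Conversely, every path $x$ and every bounded measurable $\eta\colon[0,1]\to W$ come from such a curve, obtained by integrating $\dot z=\eta+\frac12[x,\dot x]$.

\begin{lemma}\label{lem:formulas}
For all $q\in G$,
\begin{align}
d_\infty(e,q)^2&=\inf\bigl\{E(x) : x\text{ is a path with }x(1)+A(x)=q\bigr\},\label{eq:dinf}\\
d(e,q)^2&=\inf\bigl\{d_\infty(e,q-\zeta)^2+|\zeta|^2 : \zeta\in U\bigr\}.\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
The curve $\gamma$ is $V$-horizontal exactly when $\eta=0$, which gives \eqref{eq:dinf}. It is $\Delta$-horizontal exactly when $\eta$ takes values in $U$. In that case its energy is $E(x)+\int_0^1|\eta|^2\de t$, because $V\perp U$. Among all $\eta$ with a given integral $\zeta\in U$, the least value of $\int_0^1|\eta|^2\de t$ is $|\zeta|^2$, attained by $\eta\equiv\zeta$. Hence \eqref{eq:d} follows from \eqref{eq:endpoint} and \eqref{eq:dinf}.
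\end{proof}

We also recall the easy half of the Ball-Box Theorem, with its proof.

\begin{lemma}\label{lem:box}
The function $d_\infty(e,\cdot)$ is bounded on bounded subsets of the vector space $\g$, and $d_\infty(e,t\zeta)^2=t\,d_\infty(e,\zeta)^2$ for all $\zeta\in W$ and $t>0$. In particular, the constant $\kappa$ in \eqref{eq:kappa} is finite, and
\begin{equation}\label{eq:box}
d_\infty(e,\zeta)^2\le\kappa|\zeta|,\qquad\text{for all }\zeta\in U.
\end{equation}
\end{lemma}

\begin{proof}
For $X,Y\in V$ we have $d_\infty(e,X)\le|X|$ and $[X,Y]=X*Y*(-X)*(-Y)$. Fix a basis of $W$ made of brackets $[X_k,Y_k]$ with $X_k,Y_k\in V$. The triangle inequality gives
\[
d_\infty\Bigl(e,X+\sum_k a_k[X_k,Y_k]\Bigr)\le|X|+2\sum_k\bigl(|a_kX_k|+|Y_k|\bigr),
\]
which proves the first claim. For $q\in W$, the paths in \eqref{eq:dinf} are the loops of area $q$. Multiplying a loop by $\sqrt t$ multiplies both its area and its energy by $t$, which proves the second claim.
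\end{proof}

\section{Main results}\label{sec:main}

\subsection{Vertical variations by a repeated loop}
Recall that $m=\dim W$.

\begin{lemma}\label{lem:key}
For all $q\in G$ and $\zeta\in W$,
\begin{equation}\label{eq:key}
d_\infty(e,q+\zeta)^2\le d_\infty(e,q)^2+(m+1)\,d_\infty(e,\zeta)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take any path $x$ with $x(1)+A(x)=q$ and any loop $y$ with $A(y)=\zeta$. Put $N\coloneqq m+1$. For $c\in\R^N$, define
\[
y_c(t)\coloneqq c_j\,y(Nt-j+1),\qquad t\in\Bigl[\frac{j-1}{N},\frac jN\Bigr],\quad j=1,\dots,N.
\]
This is a loop, because $y(0)=y(1)=0$, and it depends linearly on $c$. Changing variables on each subinterval, we find
\[
A(y_c)=|c|^2\,\zeta,\qquad E(y_c)=N|c|^2E(y),\qquad\text{where }|c|^2=\sum_j c_j^2.
\]
Since $A$ and $E$ are quadratic, it follows that
\begin{align}
A(x+y_c)&=A(x)+|c|^2\,\zeta+\frac12\int_0^1\bigl([x,\dot y_c]+[y_c,\dot x]\bigr)\de t,\label{eq:A}\\
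E(x+y_c)&=E(x)+N|c|^2E(y)+2\int_0^1\langle\dot x,\dot y_c\rangle\de t.\label{eq:E}
\end{align}
As a function of $c$, the integral in \eqref{eq:A} is a linear map $\R^N\to W$. Since $N>\dim W$, it vanishes at some unit vector $c$. Replacing $c$ with $-c$ if necessary, we may also assume that the integral in \eqref{eq:E} is nonpositive. The path $\tilde x\coloneqq x+y_c$ then satisfies
\[
\tilde x(1)+A(\tilde x)=q+\zeta,\qquad E(\tilde x)\le E(x)+N\,E(y).
\]
By \eqref{eq:dinf}, taking the infimum over $x$ and $y$ gives \eqref{eq:key}.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $V\subseteq\Delta$, we have $d\le d_\infty$. For the upper bound, left-invariance lets us take $p=e$. Put $C\coloneqq(m+1)^2\kappa^2/4$. For every $\zeta\in U$, the inequalities \eqref{eq:key} and \eqref{eq:box}, followed by $ab\le b^2+a^2/4$, give
\[
d_\infty(e,q)^2\le d_\infty(e,q-\zeta)^2+(m+1)\kappa|\zeta|
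\le d_\infty(e,q-\zeta)^2+|\zeta|^2+C.
\]
By \eqref{eq:d}, the infimum of the right-hand side over $\zeta\in U$ is $d(e,q)^2+C$. This proves \eqref{eq:main}. Dividing by $d_\infty+d\ge2d$ yields \eqref{eq:decay}.
\end{proof}

\section{Sharpness, an example, and a consequence}\label{sec:consequences}

\subsection{A lower bound for the constant}
In \cite[Corollary~4.5]{LNNR}, volume estimates are used to show that $d_\infty^2-d^2$ tends to zero at infinity only if $d=d_\infty$. Formula \eqref{eq:d} gives a quantitative version directly.

\begin{proposition}
If $d\neq d_\infty$, then $\kappa>0$ and
\[
\frac{\kappa^2}{4}\le\limsup_{d(e,q)\to\infty}\bigl(d_\infty(e,q)^2-d(e,q)^2\bigr)\le(m+1)^2\,\frac{\kappa^2}{4}.
\]
\end{proposition}

\begin{proof}
The upper bound was proved above. Since $d\ne d_\infty$, we have $U\neq\{0\}$. Take a unit vector $\zeta\in U$ and set $a\coloneqq d_\infty(e,\zeta)^2>0$. For $t>a/2$, we test \eqref{eq:d} with the vector $\frac a2\zeta$ and use Lemma~\ref{lem:box}:
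\[
d(e,t\zeta)^2\le a\Bigl(t-\frac a2\Bigr)+\frac{a^2}{4}=d_\infty(e,t\zeta)^2-\frac{a^2}{4}.
\]
Moreover, $d(e,t\zeta)^2\ge at-C\to\infty$ as $t\to\infty$. Hence the upper limit is at least $a^2/4$, and the supremum of $a$ over the unit vectors of $U$ is $\kappa$.
\end{proof}

\subsection{Dependence on the dimension}
We do not claim that the factor $m+1$ is optimal. However, it cannot be replaced by an absolute constant, either in \eqref{eq:key} or in the value of $C$.

\begin{example}
Let $\g=V\oplus\bigwedge^2V$ be the free $2$-step nilpotent Lie algebra over the Euclidean space $V=\R^{2k}$, with $[X,Y]=X\wedge Y$ for $X,Y\in V$. Given any orthonormal basis $X_1,\dots,X_{2k}$ of $V$, put $Z_j\coloneqq[X_{2j-1},X_{2j}]$. Brockett's formula for the Carnot distance (see \cite{Brockett} and the appendix of \cite{RS}) states that
\[
d_\infty\Bigl(e,\sum_{j=1}^k\sigma_jZ_j\Bigr)^2=4\pi\sum_{j=1}^k j\,\sigma_j,\qquad\text{whenever }\sigma_1\ge\dots\ge\sigma_k\ge0.
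\]
Take $\Delta=V\oplus\R Z_k$, with $Z_k$ a unit vector orthogonal to $V$. Reordering the basis, we see that $d_\infty(e,\pm Z_k)^2=4\pi$, so $\kappa=4\pi$. For $t>0$ and $q=t(Z_1+\dots+Z_k)$, we have
\[
d_\infty(e,q)^2-d_\infty(e,q-tZ_k)^2=4\pi kt=k\,d_\infty(e,tZ_k)^2.
\]
Thus the factor in \eqref{eq:key} must be at least $k$. Choosing $t=2\pi k$ and using \eqref{eq:d}, we also get
\[
d_\infty(e,q)^2-d(e,q)^2\ge4\pi kt-t^2=k^2\,\frac{\kappa^2}{4}.
\]
\end{example}

\subsection{Pairs of asymptotic metrics}
Two left-invariant sub-Riemannian metrics $d$ and $d'$ on $G$ are called \emph{asymptotic} if $d'/d\to1$ as $d\to\infty$. This relation is symmetric, since for both metrics the bounded sets are the precompact ones. Lemma~\ref{lem:key} also yields the second theorem of \cite{LNNR}.

\begin{corollary}[{\cite[Theorem~1.2]{LNNR}}]
Two left-invariant sub-Riemannian metrics on a simply connected, $2$-step nilpotent Lie group are asymptotic exactly when their difference is bounded.
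\end{corollary}

\begin{proof}
Metrics with bounded difference are clearly asymptotic. Conversely, let $d$ and $d'$ be asymptotic. We keep the notation above for $d$, we write $(\Delta',|\cdot|')$ for the structure defining $d'$, and we let $P\colon\g\to V$ be the projection along $W$.

For $v\in\Delta'$ and $t>0$ we have $d'(e,tv)\le t|v|'$. We also have $d(e,tv)\ge t|Pv|$, by Lemma~\ref{lem:formulas} and the bound $E(x)\ge|x(1)|^2$. Letting $t\to\infty$, we infer that $|Pv|\le|v|'$.

Now take a $\Delta'$-horizontal curve $\gamma$ from $e$ to $q$, with control $u$ and $d'$-energy $L^2$, where $L\ge0$. The path $x\coloneqq P\gamma$ satisfies $\dot x=Pu$, so $E(x)\le L^2$. By \eqref{eq:endpoint},
\[
q=x(1)+A(x)+\zeta,\qquad\text{where }\zeta=\int_0^1(u-Pu)\de t.
\]
In any fixed norm on $W$, the vector $\zeta$ is bounded by a constant times $L$. Hence Lemma~\ref{lem:box} provides a constant $K$, independent of $\gamma$ and $q$, with $(m+1)\,d_\infty(e,\zeta)^2\le2KL$. By Lemma~\ref{lem:key},
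\[
d(e,q)^2\le d_\infty(e,q)^2\le L^2+2KL\le(L+K)^2.
\]
Taking the infimum over $\gamma$ gives $d\le d'+K$. Exchanging the two metrics completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain.
\emph{A comprehensive introduction to sub-Riemannian geometry}.
Cambridge University Press, 2020.

\bibitem{AL}
A.~Agrachev and P.~Lee.
Optimal transportation under nonholonomic constraints.
\emph{Trans. Amer. Math. Soc.}, 361:6019--6047, 2009.

\bibitem{BHY}
W.~Bauer, Z.~Han, and Z.~Yang.
Sub-Riemannian distances on Lie groups: tangent asymptotics and Hermitian matrix formulas.
arXiv:2611.31447, 2026.

\bibitem{BL}
E.~Breuillard and E.~Le~Donne.
On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry.
\emph{Proc. Natl. Acad. Sci. USA}, 110:19220--19226, 2013.

\bibitem{Brockett}
R.~W. Brockett.
Control theory and singular Riemannian geometry.
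In \emph{New directions in applied mathematics}, pages 11--27. Springer, 1982.

\bibitem{LNNR}
E.~Le~Donne, L.~Nalon, S.~Nicolussi~Golo, and S.-Y. Ryoo.
Asymptotics of Riemannian Lie groups with nilpotency step~2.
arXiv:2503.00560, 2025.

\bibitem{LNS}
E.~Le~Donne, S.~Nicolussi~Golo, and A.~Sambusetti.
Asymptotic behavior of the Riemannian Heisenberg group and its horoboundary.
\emph{Ann. Mat. Pura Appl.}, 196:1251--1272, 2017.

\bibitem{LNT}
E.~Le~Donne, S.~Nicolussi~Golo, and A.~Tettamanti.
Quantitative versions of Pansu Asymptotic Theorem and of Mitchell Tangent Theorem.
arXiv:2601.21509, 2026.

\bibitem{Pansu}
P.~Pansu.
Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es.
\emph{Ergodic Theory Dynam. Systems}, 3:415--445, 1983.

\bibitem{RS}
L.~Rizzi and U.~Serres.
On the cut locus of free, step two Carnot groups.
\emph{Proc. Amer. Math. Soc.}, 145:5341--5357, 2017.

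\bibitem{Tashiro}
K.~Tashiro.
On the speed of convergence to the asymptotic cone for non-singular nilpotent groups.
arXiv:1902.10996, 2019.

\end{thebibliography}

\end{document}
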